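# Exact cycles in unit ball graphs and feedback vertex sets in disk graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin, Lokshtanov, Panolan, Saurabh and Zehavi solved five path and cycle problems on unit disk graphs in time $2^{O(\sqrt k\log k)}n^{O(1)}$ and asked whether the logarithm can be removed. This has since been done for four of the problems. We do it for the last one, Exact $k$-Cycle, and obtain time $2^{O(k^{1-1/d})}n^{O(1)}$ in every fixed dimension $d\ge2$. We also solve Feedback Vertex Set in time $2^{O(\sqrt{k\log k})}n^{O(1)}$ on all disk and pseudo-disk graphs, without a geometric representation. The previous bound was $2^{\tilde O(k^{2/3})}n^{O(1)}$. Finally, we show that the other four problems are unlikely to admit such an extension to disk graphs.

## 1. Introduction

The main theorem of [1] gives time $2^{O(\sqrt k\log k)}n^{O(1)}$ on unit disk graphs with a given representation for five problems:

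- Long Path: is there a path on $k$ vertices?
- Long Cycle: is there a cycle on at least $k$ vertices?
- Exact $k$-Cycle: is there a cycle on exactly $k$ vertices?
- Feedback Vertex Set (FVS): do at most $k$ vertices meet all cycles?
- Cycle Packing: are there $k$ disjoint cycles?

**Previous results.** On unit disk graphs, time $2^{O(\sqrt k)}n^{O(1)}$ is known for Long Path and Long Cycle [2], FVS [3] and Cycle Packing [4]. To my knowledge, the bound of [1] is still the best for Exact $k$-Cycle. The method of [2] reroutes solutions in a way that can lengthen them, so it does not handle exact lengths. In dimension $d$, Long Path has a randomized $2^{O(k^{1-1/d}\log^2k)}n^{O(1)}$ algorithm that needs no representation [5].

For disks of arbitrary radii, the first subexponential FVS algorithm is in [6]. The power of $k$ in the exponent was lowered to $7/8$ [7] and $6/7$ [8], both with a representation. In November 2026 it was lowered to $2/3$, for all graphs excluding a fixed induced minor [9].

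**New results.** Following [1], a *$(d,\rho)$-clique-grid* is a graph with a map $f:V\to\mathbb Z^d$ whose fibres, called *cells*, are cliques, and such that $\|f(u)-f(v)\|_\infty\le\rho$ for every edge $uv$. Rounding the centres to a sufficiently fine grid gives such a map for intersection graphs of unit balls or unit cubes in $\mathbb R^d$.

**Theorem 1.** *Fix $d\ge2$ and $\rho$. On $(d,\rho)$-clique-grids given with $f$, Exact $k$-Cycle, Long Path and Long Cycle can be solved deterministically in time $2^{O(k^{1-1/d})}n^{O(1)}$. In particular, Exact $k$-Cycle on unit disk graphs can be solved in time $2^{O(\sqrt k)}n^{O(1)}$.*

A *string graph* is an intersection graph of curves in the plane. Let $\mathcal S_a$ be the class of string graphs in which every nonempty induced subgraph has a vertex whose neighbourhood has independence number at most $a$. Disk graphs lie in $\mathcal S_5$, as one sees by taking a smallest disk. For a suitable constant $a$, the class also contains the intersection graphs of fat convex sets and of pseudo-disks [10].

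**Theorem 2.** *For fixed $a$, FVS on $\mathcal S_a$ can be solved in time $2^{O(\sqrt{k\log k})}n^{O(1)}$, given only the graph.*

**Theorem 3.** *3-SAT with $N$ clauses reduces in polynomial time to each of Hamiltonian Cycle, Hamiltonian Path and Cycle Packing on disk graphs with $O(N)$ vertices.*

Refutations of the Exponential Time Hypothesis were announced in October 2026 (see [11]). I do not use them, and I make no claim of ETH-tightness. The weaker Satisfiability Hypothesis [11] excludes time $2^{O(N^{1-\varepsilon})}$ for 3-SAT. Under it, the reductions of [12] show that the powers $1-1/d$ and $1/2$ in Theorems 1 and 2 are optimal. Theorem 3 then shows that FVS is the only one of the five problems for which Theorem 2 can hold. I do not improve the four $2^{O(\sqrt k)}$ bounds already known on unit disk graphs.

**Ideas and credit.** Theorem 1 uses uncrossing and marking from [1, 2, 13], logarithmic clique costs in the spirit of [12], and an Arora-style shifted quadtree. The main new step is a dichotomy (Lemma 8). Either some solution has its unmarked vertices in cliques of total size $O(k)$, or a nearly isometric cycle certifies the answer.

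Theorem 2 uses weighted versions of the subtree packing and torso arguments of [9]. The main new step replaces their branching by a perceptron iteration (Lemma 14). It produces polynomially many separators such that every solution has a short description on one of them.

Logarithms are binary, and we assume $k\ge3$.

## 2. Representative forests

An *$X$-forest* is a forest containing a set $X$ of terminals. For $X$-forests $H,H'$, let $H\oplus H'$ be their disjoint union with the terminals identified. Parallel edges count as a cycle.

Forests may carry weights. A family $\mathcal A$ *represents* $H$ if, whenever $H\oplus H'$ is acyclic, some $\hat H\in\mathcal A$ of weight at least that of $H$ has $\hat H\oplus H'$ acyclic.

**Lemma 4** ([14, 15]). *Given a family $\mathcal A$ of weighted $X$-forests, a subfamily of size at most $2^{|X|}$ that represents every member can be computed in time $|\mathcal A|^{O(1)}2^{O(|X|)}n^{O(1)}$.*

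*Proof.* For each component of $H$ with terminals $x_0,\dots,x_r$, take the vectors $e_{x_0}+e_{x_i}\in\mathbb F_2^X$ for $1\le i\le r$. Let $\phi(H)$ be the exterior product of all these vectors. It lies in a space of dimension $2^{|X|}$. The graph $H\oplus H'$ is acyclic exactly when $\phi(H)\wedge\phi(H')\ne0$. Greedily choose a basis among the vectors $\phi(H)$, in order of decreasing weight. Each $\phi(H)$ is a sum of chosen vectors of no smaller weight, and the claim follows by bilinearity. ∎

We call this operation *reducing*. Representation is transitive and is preserved when terminals are made non-terminal. It is also preserved when several forests are glued along terminals, since they can be replaced one at a time.

## 3. Proof of Theorem 1

Sections 3.1 and 3.2 use only that $V(G)$ is partitioned into cliques (cells), each adjacent to at most $\Delta$ other cells, for a constant $\Delta\ge2$. An edge is *inner* if its ends lie in one cell, and *crossing* otherwise. A path or cycle is *uncrossed* if any two cells are joined by at most two of its edges.

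### 3.1 A dichotomy

**Lemma 5.** *Every path or cycle can be made uncrossed without changing its vertex set or its ends, and without losing an inner edge.*

*Proof.* Orient it. If $uv$ and $u'v'$ both go from a cell $A$ to a different cell $B$, replace them by $uu'$ and $vv'$ and reverse the part between them. This reduces the number of crossing edges, so the process terminates. ∎

Put $\lambda=3\Delta+1$. For each pair of adjacent cells, do the following.

1. Greedily build a matching between them, stopping when it is maximal or has $2\lambda+1$ edges. Mark its endpoints.
2. For each of these endpoints, mark $\lambda+1$ of its neighbours in the other cell, or all of them if there are fewer.

Each cell has $O(1)$ marked vertices. For a path or cycle $C$, let $\operatorname{load}(C)$ be the total size of the cells that contain an unmarked vertex of $C$.

**Lemma 6.** *If a cycle $C$ satisfies $|C|+2\le k\le\operatorname{load}(C)$, then $G$ has a $k$-cycle of load at most $\operatorname{load}(C)$.*

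*Proof.* Let $\mathcal C$ be the set of cells counted in $\operatorname{load}(C)$. Uncross $C$. Then, while the cycle has more than three vertices and three consecutive vertices lie in one cell, skip the middle one. The resulting cycle $C_0$ has at most $2\Delta$ vertices in each cell. Every cell of $\mathcal C$ contains an edge of $C_0$ or an unmarked vertex of $C_0$.

We construct $C_1,C_2,\dots$, maintaining at most $\lambda$ cycle vertices per cell. Suppose that $A\in\mathcal C$ contains no edge of $C_i$. Take an unmarked $u\in A$ on $C_i$, and let its successor $v$ lie in the cell $B\ne A$.

- If the matching between $A$ and $B$ has $2\lambda+1$ edges, one of them, $u'v'$ with $u'\in A$, avoids $C_i$. Replace $uv$ by $uu'v'v$.
- Otherwise the matching is maximal. It does not cover $u$, so it covers $v$. Since $u$ is unmarked, $v$ has $\lambda+1$ marked neighbours in $A$. One of them, $u'$, avoids $C_i$. Replace $uv$ by $uu'v$.

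Each step adds at most two vertices, all of them marked. It destroys no inner edge and creates one in $A$, so each cell is treated at most once. A cell receives at most one vertex when it or an adjacent cell is treated. This maintains the bound $2\Delta+\Delta+1=\lambda$. In both cases above, $|A|>\lambda$.

Let $C_r$ be the last cycle. Let $Z_i$ be the union of $V(C_i)$ and the cells of $\mathcal C$ that contain an edge of $C_i$. By inserting vertices into inner edges, we obtain cycles in $G[Z_i]$ of every length in $[|C_i|,|Z_i|]$. All have load at most $\operatorname{load}(C)$.

We have $|Z_r|\ge\operatorname{load}(C)$, which settles the case $r=0$. Otherwise $|C_1|\le|C|+2$. For $1\le i<r$, the cell just treated is not contained in $C_i$, so $|C_{i+1}|\le|C_i|+2\le|Z_i|+1$. Hence the intervals cover every integer from $|C|+2$ to $\operatorname{load}(C)$. ∎

A cycle $C$ is *taut* if $\operatorname{dist}_G(u,v)\ge\operatorname{dist}_C(u,v)-1$ for all $u,v\in V(C)$.

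**Lemma 7.** *If $C$ is not taut, then $V(C)$ is covered by at most three cycles, each of length at most $|C|-2$.*

*Proof.* Take $u,v\in V(C)$ and a $u$–$v$ path of length $q\le\operatorname{dist}_C(u,v)-2$. Split the path into segments at its vertices on $C$. Let segment $i$ have length $q_i\ge1$, and let $\delta_i$ be the signed length of a shortest arc of $C$ from its start to its end. Then $|\sum\delta_i|\ge\operatorname{dist}_C(u,v)$. Orient $C$ so that $\sum\delta_i\ge q+2$.

If some $|\delta_i|\ge q_i+2$, that segment and the two arcs between its ends give two cycles as required.

Otherwise the integers $g_i=\delta_i-q_i$ are at most $1$ and sum to at least $2$. So there are $i<j$ with $g_i=g_j=1$ and all intermediate terms zero. The numbers $\delta_i,\dots,\delta_j$ are positive, and their sum is at most $q+2\le|C|/2$. The arcs of segments $i$ and $j$ are therefore internally disjoint.

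Replacing both arcs by their segments gives a cycle of length $|C|-2$. The two arcs together with their segments form cycles of lengths $2\delta_i-1$ and $2\delta_j-1$. Both are below $|C|-2$, because $\delta_i,\delta_j\ge2$ and $\delta_i+\delta_j\le|C|/2$. ∎

A *certificate* is a cycle $C$ such that either $|C|=k$, or $|C|\le k-2$ and $\operatorname{load}(C)\ge k$. By Lemma 6, a graph with a certificate has a $k$-cycle.

**Lemma 8.** *If $G$ has a $k$-cycle, then it has a $k$-cycle of load less than $3k$ or a taut certificate.*

*Proof.* Suppose that every $k$-cycle has load at least $3k$. By Lemma 6, so does every certificate. Let $C$ be a shortest certificate. If $C$ is not taut, one of the cycles from Lemma 7 has load at least $k$. That cycle is a shorter certificate, a contradiction. ∎

### 3.2 Finding taut certificates

**Lemma 9.** *In polynomial time we can find a certificate or conclude that no taut certificate exists.*

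*Proof.* Try every length $\ell\le k$, using brute force for $\ell<12$. Let $\delta$ denote cyclic distance on $\mathbb Z_\ell$, and put $h=\lfloor\ell/4\rfloor$. Guess the vertices $v_0,v_h$ of a taut certificate $v_0\dots v_{\ell-1}$. Then $v_i$ belongs to

$$V_i=\{v:\ \delta(i,p)-1\le\operatorname{dist}_G(v,v_p)\le\delta(i,p)\ \text{ for } p=0,h\}.$$

We claim that if a cell meets both $V_i$ and $V_j$, then $\delta(i,j)\le6$. Since the cell is a clique, $|\delta(i,p)-\delta(j,p)|\le2$ for $p=0,h$. Take representatives $i,j\in(-\ell/2,\ell/2]$. The case $p=0$ proves the claim unless they have opposite signs, say $i>0>j$. In that case it gives $\delta(j,-i)\le2$, so

$$4\ \ge\ \delta(-i,h)-\delta(i,h)=\min\{2i,\ \ell-2i,\ 2h,\ \ell-2h\}.$$

The last two terms are at least $6$. Thus $\delta(i,-i)=\min\{2i,\ell-2i\}\le4$, proving the claim.

Now build a cycle $u_0\dots u_{\ell-1}$ with $u_i\in V_i$ by dynamic programming, remembering the first six and the last six vertices. By the claim, these determine whether a new vertex is a repetition, and whether its cell has already been counted in the load. So we can find such a cycle of maximum load in polynomial time. For the correct guess, it is a certificate. ∎

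### 3.3 Finding paths of small load

Put $\kappa=k^{1-1/d}$.

**Lemma 10.** *Let $G$ be a $(d,\rho)$-clique-grid with $O(1)$ marked vertices per cell, and let $s\ne t$ be vertices. In time $2^{O(\kappa)}n^{O(1)}$ we can find an $s$–$t$ path on exactly $k$ vertices, or conclude that no such path has load less than $3k$.*

*Proof.* Suppose that $P$ is such a path of load less than $3k$. By Lemma 5, assume that it is uncrossed.

Let $\sigma(v)=1$ for marked $v$, and otherwise let $\sigma(v)$ be the size of the cell of $v$. Give each crossing edge $uv$ the *cost* $\sigma(u)+\sigma(v)$. The crossing edges of $P$ have total cost at most $2k+2\Delta\cdot3k=O(k)$.

A cell has $O(z)$ vertices with $\sigma(v)\le z$, for $z\ge1$. Hence there is a constant $\gamma$ with the following property.

(∗) For any two cells and any integer $z\ge0$, at most $(1+z)^\gamma$ sets of at most two edges between them have total cost $z$.

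**Boxes.** Discard the cells at $\ell_\infty$-distance more than $\rho k$ from $f(s)$. Translate the remaining cells into $[0,2^J)^d$, where $2^J=O(k)$. Then shift them by a uniformly random vector in $\{0,\dots,2^J-1\}^d$. A *$j$-box* is an aligned dyadic cube of side $2^j$. One $(J+1)$-box contains all the cells.

For $0\le j\le J$, put

$$r_j=2^j/k^{1/d},\qquad \theta_j=\max\{r_j,1/r_j\}^{1/2}.$$

Then $\sum_j1/\theta_j<7$. An edge joins different $j$-boxes with probability at most $d\rho/2^j$. So the edges of $P$ joining different $j$-boxes have expected total cost at most $c\kappa/r_j$, for a constant $c$. By Markov's inequality and a union bound, some shift makes this cost at most

$$h_j:=7c\kappa\theta_j/r_j$$

for all $j$ simultaneously. The algorithm tries all $k^{O(1)}$ shifts.

**States.** A *state* of a $j$-box is a set of edges leaving the box, of total cost at most $h_j$, with at most two edges between any two cells. The top box has only the empty state. For a good shift, $P$ induces a state at every box.

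At most $b_j=c'2^{j(d-1)}=c'\kappa r_j^{d-1}$ pairs of adjacent cells straddle the boundary of a $j$-box, for an integer constant $c'$. Let $N_j$ be the number of nonnegative integer vectors $(z_1,\dots,z_{b_j})$ with sum at most $h_j$. Every such vector has $\prod_i(1+z_i)\le N_j$, since the product counts the vectors that it dominates. By (∗), there are at most $N_j^{\gamma+1}$ states. The usual binomial estimate gives

$$\log N_j\le h_j\log\frac{e(b_j+h_j)}{h_j}=O\big(\kappa r_j^{-1/2}(1+\log r_j)\big)=O(\kappa)\qquad(r_j\ge1),$$

$$\log N_j\le b_j\log\frac{e(b_j+h_j)}{b_j}=O\big(\kappa r_j^{d-1}(1+\log(1/r_j))\big)=O(\kappa)\qquad(r_j\le1).$$

So each box has $2^{O(\kappa)}$ states, each with at most $\min\{2b_j,h_j\}=O(\kappa)$ edges. Subsets of states are states, so they can be listed by backtracking.

**Dynamic program.** Subdivide each crossing edge by a midpoint. A *partial solution* for a box $Q$ and state $E$ is a forest in the subdivided graph such that:

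- it uses only vertices of $Q$, midpoints of edges within $Q$, and midpoints of $E$;
- the midpoints of $E$, which are its terminals, and those of $s,t$ that lie in $Q$ are present and have degree one;
- all its other vertices have degree two.

For each $Q$, $E$ and $i\le k$, we store a reduced family of partial solutions with exactly $i$ original vertices. All weights are zero.

For a single cell, $|E|=O(1)$. List the $O(1)$ partial solutions whose original vertices are among $s,t$ and the ends of $E$. Extend each one that has an inner edge to every possible size, by inserting unused vertices of the cell into that edge. Since the cell is a clique, this realizes every feasible combination of terminal connectivity and size.

For a larger box, try every choice of one stored forest from each of its $2^d$ sub-boxes. Keep the union if the states agree on edges between sub-boxes, the remaining state edges form a state of $Q$, and the union is acyclic. Then reduce. This takes time $2^{O(\kappa)}n^{O(1)}$.

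By induction, for a good shift, the appropriate family of each box represents the restriction of $P$ to that box. So the top box stores a forest with $k$ original vertices. Every partial solution of the top box is an $s$–$t$ path. ∎

### 3.4 The three problems

**Exact $k$-Cycle.** Run Lemma 9, and run Lemma 10 for every edge $st$. Accept if any run succeeds. Correctness follows from Lemmas 6 and 8.

**Long Path.** The graph $G$ has a $k$-vertex path if and only if $G+uv$ has a $k$-cycle for some pair $u,v$. Sections 3.1 and 3.2 apply to $G+uv$, with $\Delta+1$ in place of $\Delta$. A $k$-cycle of load less than $3k$ in $G+uv$ contains a $k$-vertex path of $G$ with the same load. So for each $u,v$, we run Lemma 9 on $G+uv$, and Lemma 10 on $G$ with the marking of $G+uv$ and all pairs $s,t$.

**Long Cycle.** We use a variant of an observation of Gabow and Nie [16]. Assume that $G$ is connected, and take a depth-first search tree. Accept if a fundamental cycle has at least $k$ vertices. Otherwise, the sets consisting of a vertex and its up to $k-2$ nearest ancestors form a tree decomposition.

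We claim that a shortest cycle $C$ with at least $k$ vertices has $|C|<4k$. Suppose not. Then $C$ is isometric, since a shortcut together with the longer arc would be a shorter cycle with at least $2k$ vertices. Some bag leaves at most $|C|/2$ vertices of $C$ in each component when it is deleted. But the vertices of a bag are at pairwise distance at most $k-2$, so those on $C$ lie on an arc with fewer than $2k$ vertices. The rest of $C$ is a path with more than $|C|/2$ vertices, a contradiction.

It therefore suffices to test the exact lengths $k,\dots,4k-1$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

We use three standard facts about string graphs.

- Intersection graphs of connected finite unions of curves are string graphs.
- String graphs are closed under vertex deletion, edge contraction, adding leaves and adding true twins.
- If the graph obtained by subdividing each edge of $J$ once is a string graph, then $J$ is planar [17].

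We also use the following theorem.

**Separator theorem.** *Given a string graph with $e$ edges, one can find in polynomial time a set of $O(\sqrt e+1)$ vertices whose deletion leaves at most two thirds of the vertices in each component.*

This bound was stated by Lee [18]. As reported in [9, §1], the original argument had a flaw, and Davies, Rzążewski, Spalding-Jamieson and Walczak (2026) gave a new proof and a polynomial-time algorithm. Using Matoušek's earlier $O(\sqrt e\log e)$ bound [19] instead would cost only a polylogarithmic factor in our exponent. All other steps below are deterministic. A separator can be checked, so a randomized separator routine would give a zero-error algorithm with the stated expected time.

For $G\in\mathcal S_a$, repeatedly delete a vertex whose neighbourhood has independence number at most $a$. This orders $V(G)$ in polynomial time. Write $N^+(v)$ for the later neighbours of $v$. Since forests are bipartite,

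$$|N^+(v)\cap I|\le2a\quad\text{whenever }G[I]\text{ is a forest}.\tag{1}$$

For a vector $x$, write $x(A)$ for the sum of $x_v$ over those $v\in A$ at which $x$ is defined. Constants may depend on $a$.

### 4.1 Two sparsity lemmas

The first is a weighted form of the torso-sparsity lemma of [9], proved by Clarkson–Shor sampling.

**Lemma 11.** *Let $W\subseteq V(G)$ and $x\in(0,1]^W$. Let $\mathcal P$ be a family of connected, pairwise disjoint and pairwise nonadjacent subsets of $V(G)\setminus W$. Suppose that $x(N^+(v))\le c$ for $v\in W$ and $x(N(P))\le c$ for $P\in\mathcal P$. Obtain $J$ from $G[W]$ by making each $N(P)\cap W$ a clique. Then $J$ is a string graph, and for every $W'\subseteq W$,*

$$\sum_{uv\in E(J[W'])}x_ux_v\le(c+6\cdot8^c)\,x(W').$$

*Proof.* Represent $v\in W$ by the union of its curve and the curves of all sets $P$ adjacent to $v$. The intersection graph of these unions is $J$.

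Edges of $G$ contribute at most $c\,x(W')$ to the sum. For each other edge $uv$, fix $P_{uv}\in\mathcal P$ adjacent to both ends. Form $R$ by sampling each $v\in W'$ independently with probability $x_v/2$. The set $I=\{v\in R:N^+(v)\cap R=\emptyset\}$ is independent in $G$.

Call such an edge $uv$ *good* if $u,v\in I$ and $N(P_{uv})\cap R=\{u,v\}$. This happens when $u,v$ are sampled and a set of other vertices of total weight at most $3c$ is avoided. Since $1-y/2\ge2^{-y}$ on $[0,1]$, the probability is at least $8^{-c}x_ux_v/4$.

Different good edges have different sets $P_{uv}$. Contract these sets and delete all other vertices outside $I$. The result is the subdivision of the graph of good edges on $I$, which is therefore planar. The expected number of good edges is thus at most $3\,\mathbb E|R|=\frac32x(W')$. The bound follows. ∎

Until the end of Section 4.2, $M$ is a given feedback vertex set of $G\in\mathcal S_a$, $F=G-M$, and $m=|M|$. We assume $m\ge m_0$ for a sufficiently large constant $m_0$.

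**Lemma 12.** *There is a constant $c_1$ such that, for every feedback vertex set $S$ with $|S|\le2m$ and all disjoint subtrees $T_1,\dots,T_m$ of $F$,*

$$\sum_{i=1}^m|N(T_i)\cap(M\setminus S)|\le c_1m.$$

*Proof.* Put $M'=M\setminus S$ and $D=S\setminus M$. Call the components of the graphs $T_i-S$ *pieces*. We count pairs $(i,v)$ with $v\in M'$ adjacent to $T_i$.

The bipartite adjacency graph between the pieces and $M'$ is a minor of $G-S$, and so is a forest. Hence pieces with at least two neighbours in $M'$ account for at most $2m$ pairs. Every other piece accounts for at most one pair.

The bipartite adjacency graph between the pieces and $D$ is a minor of $F$. So at most $|D|\le2m$ pieces have two or more neighbours in $D$. At most $m$ pieces are entire trees $T_i$.

Each remaining piece that is adjacent to $M'$ has exactly one neighbour in $M'$ and exactly one in $D$. The latter lies in the same tree $T_i$ as the piece. The adjacency graph of these pieces is a forest, so they split into two families of pairwise nonadjacent pieces.

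Apply Lemma 11 to each family, with $W=M'\cup D$ and $x\equiv1$. Its hypotheses hold by (1), since $M'$ and $D$ each induce a forest. We obtain two graphs with $O(m)$ edges in total. Every pair $(i,v)$ not yet counted gives an edge $sv$ in one of them with $s\in V(T_i)\cap D$. This includes the case where $v$ is directly adjacent to such an $s$. The vertex $s$ determines $i$, so there are $O(m)$ such pairs. ∎

### 4.2 A short list of separators

Call $Y\subseteq V(G)$ *balanced* if each component of $G-Y$ contains at most $3m/4$ vertices of $M$.

We use a vector $x\in[1/m,1]^M$ as a fractional guess of which vertices of $M$ survive. Define integer *code lengths* by

$$\ell_v=1+\lceil\log(1/x_v)\rceil\quad(v\in M),\qquad\ell_v=1\quad(v\notin M).$$

**Lemma 13.** *There is a constant $c_2$ such that, with $b(m)=c_2\sqrt{m\log m}$, the following holds. Given $x\in[1/m,1]^M$, we can find one of these in polynomial time:*

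1. *a vertex $v\in V(G)$ with $x(N^+(v))>2a+2$;*
2. *disjoint subtrees $T_1,\dots,T_m$ of $F$, each with $x(N(T_i))>c_1+2$;*
3. *a balanced set $Y$ with $|Y\setminus M|+\sum_{v\in Y\cap M}x_v\ell_v\le b(m)$.*

*Proof.* Suppose that outcome 1 is unavailable. Root the trees of $F$. Repeatedly choose a deepest vertex whose current subtree $T$ has $x(N(T))>c_1+2$, put that vertex in a set $L$, and remove $T$. If this happens $m$ times, we have outcome 2.

Otherwise $|L|<m$, and every component $P$ of $F-L$ has $x(N(P))\le c_1+2$. Close $L$ under lowest common ancestors within each tree. Now $|L|<2m$, and each component of $F-L$ also has at most two neighbours in $L$.

Put $W=M\cup L$ and extend $x$ by $1$ on $L$. By (1), $x(N^+(v))\le4a+2$ for all $v\in W$. Apply Lemma 11 to the components of $F-L$, obtaining a string graph $J$ on $W$.

By weighted averaging, every nonempty $W'\subseteq W$ contains a vertex $v$ with $x(N_J(v)\cap W')=O(1)$. So $W$ has an ordering in which the later $J$-neighbours of each vertex have total $x$-weight $O(1)$.

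Put $w_v=x_v\ell_v$. Then $1/m\le w_v\le2$ and $w_v\le(2+\log m)x_v$. Charging each edge to its earlier end gives

$$\sum_{uv\in E(J)}w_uw_v=O(m\log m).\tag{2}$$

Attach $100m$ leaves to each vertex of $M$ in $J$. Then replace each $v\in W$ by $\lceil mw_v\rceil\le2mw_v$ true twins. The result $\tilde J$ is a string graph. It has at most $100m^2+3m\cdot2m=106m^2$ vertices, and $O(m^3\log m)$ edges by (2). The separator theorem gives a separator $\Sigma$ of size $O(m\sqrt{m\log m})$.

Let $Y$ consist of the vertices of $W$ all of whose twins lie in $\Sigma$. Then $w(Y)\le|\Sigma|/m\le b(m)$ for a suitable $c_2$, which is the inequality in outcome 3.

It remains to check balance. Let $K$ be a component of $J-Y$. The twins and leaves of its vertices that are outside $\Sigma$ lie in one component of $\tilde J-\Sigma$. Hence, for $m\ge m_0$,

$$100m\,|K\cap M|\le\tfrac23\cdot106m^2+|\Sigma|\le75m^2.$$

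Vertices of $W$ that are connected in $G-Y$ are connected in $J-Y$. So $Y$ is balanced. ∎

**Lemma 14.** *In polynomial time we can compute at most $m^4+1$ pairs $(Y,\ell)$, each with $Y$ balanced, $\ell:Y\to\mathbb Z_{\ge1}$ and $\sum_{v\in Y}2^{-\ell_v}\le b(m)$, such that the following holds. For every feedback vertex set $S$ with $|S|\le2m$, some pair satisfies $\ell(Y\setminus S)\le b(m)+1$.*

*Proof.* Start with $x\equiv1$ on $M$ and perform $m^4+1$ rounds. In each round apply Lemma 13, and define $g\in\mathbb Z^M$ according to the outcome:

1. Set $g=-\mathbf 1_{N^+(v)\cap M}$.
2. Set $g=-\sum_i\mathbf 1_{N(T_i)\cap M}$.
3. Output $(Y,\ell)$. Set $g_v=\ell_v$ on $Y\cap M$ and $g_v=0$ elsewhere.

Replace $x$ by $x+g/m^3$, and clip each coordinate to $[1/m,1]$. All coordinates remain multiples of $m^{-3}$, and $\|g\|_2^2\le m^3$. Since $2^{-\ell_v}\le x_v$ on $M$, every output pair satisfies the stated bound.

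Suppose that no output pair serves some $S$. Define $z_v=1$ for $v\in M\setminus S$ and $z_v=1/m$ for $v\in M\cap S$. We claim that $\langle g,z-x\rangle\ge1$ in every round.

- In outcome 1, (1) gives $z(N^+(v))\le2a+1$.
- In outcome 2, Lemma 12 gives $\sum_i z(N(T_i))\le(c_1+1)m$.
- In outcome 3,
$$|Y\setminus M|+\langle g,z\rangle\ge\ell(Y\setminus S)>b(m)+1\ge|Y\setminus M|+\langle g,x\rangle+1.$$

This proves the claim. Clipping does not increase the distance to $z$. So each round decreases $\|x-z\|_2^2$ by at least $2m^{-3}-m^{-6}\|g\|_2^2\ge m^{-3}$. Its initial value is at most $m$, a contradiction. ∎

For each pair $(Y,\ell)$, the number of sets $Z\subseteq Y$ with $\ell(Z)\le b(m)+1$ is at most

$$2^{b(m)+1}\sum_{Z\subseteq Y}2^{-\ell(Z)}=2^{b(m)+1}\prod_{v\in Y}(1+2^{-\ell_v})=2^{O(b(m))}.\tag{3}$$

These sets have size at most $b(m)+1$ and can be listed by backtracking.

### 4.3 The algorithm

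Compute a 2-approximate feedback vertex set $M_0$ in polynomial time [20], and reject if $|M_0|>2k$. Let $m_i'=2k(3/4)^i$ and put

$$B=m_0+\sum_{i\ge0:\ m_i'\ge2}\big(b(m_i')+1\big)=O(\sqrt{k\log k}).$$

The procedure $\mathrm{Solve}(U,X)$ takes disjoint vertex sets $U$ and $X$. It identifies a set $I\subseteq U$ with the graph $G[I\cup X]-E(G[X])$, of weight $|I|$. It returns a reduced family of such graphs that are $X$-forests.

If $U$ is empty, it returns $\{\emptyset\}$. Otherwise it puts $m=|M_0\cap U|$ and forms a list of *options* $(Y,Z)$:

- If $m>B$, apply Lemma 14 to $G[U]$ and $M_0\cap U$. Take each pair $(Y,\ell)$ with each $Z\subseteq Y$ satisfying $\ell(Z)\le b(m)+1$.
- If $0<m\le B$, take $Y=M_0\cap U$ with each $Z\subseteq Y$.
- If $m=0$, let $Y$ consist of a centroid of the forest $G[U]$, and take both subsets $Z$.

An option keeps $Z$ and deletes $Y\setminus Z$. For each option, call $\mathrm{Solve}(U_i,X\cup Z)$ on every component $U_i$ of $G[U]-Y$. Combine the returned families one component at a time, discarding cyclic unions and reducing after each step. Then add $Z$, with its edges to $X\cup Z$, and discard cyclic results. Finally, collect the results of all options and reduce with terminal set $X$.

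**Running time.** Along a branch of the recursion, $m$ shrinks by a factor of at least $4/3$ at each call of the first kind. So these calls add at most $B$ terminals in total. They are followed by at most one call of the second kind and at most $\log n+1$ calls of the third kind. Thus $|X|\le2B+\log n+1$ throughout, and reduced families have size $2^{O(B)}n$.

By (3), the product of the numbers of options along a branch is $2^{O(B+\log^2k)}n=2^{O(B)}n$. The components belonging to one option are disjoint, and the depth is $O(\log n)$. The total time is therefore $2^{O(B)}n^{O(1)}$.

**Correctness.** Fix a minimum feedback vertex set $S^*$. Call $(U,X)$ *faithful* if $X\cap S^*=\emptyset$ and $N(U)\subseteq X\cup S^*$. We show by induction that a faithful call returns a family representing $U\setminus S^*$.

It suffices to find an option with $Z=Y\setminus S^*$. Its recursive calls are faithful, and gluing and reducing preserve representation. Such an option clearly exists in calls of the second and third kinds.

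In a call of the first kind, $|X|\le B<m$. The set $(S^*\setminus U)\cup(M_0\cap U)\cup X$ contains $N(U)$ and meets every cycle lying inside $U$ or outside $U$. It is therefore a feedback vertex set. By the minimality of $|S^*|$,

$$|S^*\cap U|\le m+|X|\le2m.$$

Lemma 14, applied to $S=S^*\cap U$, supplies the required option.

The call $\mathrm{Solve}(V(G),\emptyset)$ is faithful and returns only induced forests. Hence it returns a maximum induced forest, whose complement is a minimum feedback vertex set. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

We reduce from positive 1-in-3-SAT, in which every clause consists of three variables and must contain exactly one true variable. The standard reduction from 3-SAT to this problem has linear size [21]. Let the instance have $N$ clauses, and let variable $v$ have $r_v\ge1$ occurrences.

**Expanding a hub.** Take a planar graph with one or two *hubs*, which are nonadjacent and have disjoint neighbourhoods. Give each neighbour $u$ of a hub a label $i(u)\in\{1,\dots,q\}$. Replace each hub by a clique $D_1,\dots,D_q$, joining its neighbour $u$ to $D_j$ exactly when $j\ge i(u)$.

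The result is a disk graph. To see this, take a Koebe circle packing of the planar graph. Decrease the hub radii and increase all other radii by a small $\eta$. Hub contacts remain tangencies, and all other contacts become overlaps. Choose $\varepsilon$ with $q\varepsilon\ll\eta$ and decrease the radius of each labelled $u$ by $i(u)\varepsilon$. Let $D_j$ be concentric with its hub, with radius larger by $j\varepsilon$.

**Cycle Packing.** For each variable $v$, take an *upper* and a *lower* cycle that share only a vertex $c_v$. Each has $2r_v$ further vertices. These form consecutive pairs, one for each occurrence of $v$, labelled by the index of the clause. Join all further upper vertices to one hub, and all further lower vertices to another. This graph is planar. Expand both hubs with $q=N$, and duplicate each lower hub disk.

Let $k$ be the number of variables plus $3N$. A satisfying assignment gives $k$ disjoint cycles. Use the lower cycles of true variables and the upper cycles of false variables. Then each hub disk of index $j$ forms a triangle with its own free pair labelled $j$.

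Conversely, the vertices $c_v$ and the hub disks form a feedback vertex set of size $k$. So each of $k$ disjoint cycles contains exactly one of them. Call $v$ true if the cycle through $c_v$ is its lower cycle, and let $y_j$ count the true variables of clause $j$.

The cycles through upper hub disks of index at most $j$ need $2j$ upper vertices with labels at most $j$, all belonging to true variables. Hence $\sum_{i\le j}y_i\ge j$. The lower hub disks similarly give $\sum_{i\le j}(3-y_i)\ge2j$. Thus every $y_j$ equals $1$.

**Hamiltonian Cycle and Path.** We first build a graph with some *forced* edges, using the exclusive-or gadget of [22].

- A variable gadget has two adjacent ends. They are also joined by a path, called a *track*, with $4r_v$ inner vertices.
- A clause gadget has vertices $p_0,p_1,p_2,p_3$ and a further vertex adjacent to all four. Consecutive $p_i$ are joined by tracks with four inner vertices. Its ends are $p_0$ and $p_3$.

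Join the gadgets end to end in a ring by forced edges. For each occurrence, join a private block of four consecutive inner vertices of the variable track, in order, to the four inner vertices of the corresponding clause track by forced edges.

In a Hamiltonian cycle containing all forced edges, used and unused edges alternate along each track. So a track is either *on*, with both end edges used, or *off*, with neither used. Two joined tracks in the same state would create a short cycle. Counting degrees in a clause gadget shows that exactly one of its tracks is off. Therefore the variables whose tracks are on form a satisfying assignment.

Conversely, a satisfying assignment gives such a cycle. Follow the ring, using the extra vertex of each clause gadget to bypass its off track. Each on track zigzags through the off blocks joined to it.

Number the forced edges. Delete the $i$th one, and attach to each of its ends a leaf labelled $i$. The resulting graph is outerplanar, so adding a hub adjacent to all these leaves gives a planar graph. Expand the hub.

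The two leaves with the largest label now have degree two, so they use up both cycle edges at the last hub disk. By downward induction, every Hamiltonian cycle joins the two leaves labelled $i$ through $D_i$. Thus the disk graph simulates the forced edges exactly. For Hamiltonian Path, omit one ring edge and attach a degree-one vertex to each of its ends. All the graphs have $O(N)$ vertices. ∎

## References

1. F. Fomin, D. Lokshtanov, F. Panolan, S. Saurabh, M. Zehavi. Finding, hitting and packing cycles in subexponential time on unit disk graphs. arXiv:1704.07279.
2. F. Fomin, D. Lokshtanov, F. Panolan, S. Saurabh, M. Zehavi. ETH-tight algorithms for long path and cycle on unit disk graphs. arXiv:2003.00938.
3. S. An, E. Oh. Feedback vertex set on geometric intersection graphs. arXiv:2107.03861.
4. S. An, E. Oh. ETH-tight algorithm for cycle packing on unit disk graphs. arXiv:2403.11426.
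5. M. Marin, J.-F. Raymond, R. Watrigant. Robust algorithms for path and cycle problems in geometric intersection graphs. arXiv:2512.03843.
6. D. Lokshtanov, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. Subexponential parameterized algorithms on disk graphs. SODA 2022.
7. S. An, K. Cho, E. Oh. Faster algorithms for cycle hitting problems on disk graphs. arXiv:2311.03665.
8. G. Berthe, M. Bougeret, D. Gonçalves, J.-F. Raymond. Feedback vertex set for pseudo-disk graphs in subexponential FPT time. arXiv:2410.23878.
9. D. Lokshtanov, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. Vertex deletion on $H$-induced-minor-free graphs: subexponential FPT algorithms and approximation schemes. arXiv:2611.09071.
10. R. Pinchasi. A finite family of pseudodiscs must include a "small" pseudodisc. SIAM J. Discrete Math., 2014.
11. MIT Hardness Group et al. ETH is dead, long live SH. arXiv:2611.02650.
12. M. de Berg, H. Bodlaender, S. Kisfaludi-Bak, D. Marx, T. van der Zanden. A framework for ETH-tight algorithms and lower bounds in geometric intersection graphs. arXiv:1803.10633.
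13. H. Ito, M. Kadoshita. Tractability and intractability of problems on unit disk graphs parameterized by domain area. ISORA 2010.
14. H. Bodlaender, M. Cygan, S. Kratsch, J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. Inf. Comput., 2015.
15. F. Fomin, D. Lokshtanov, F. Panolan, S. Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. J. ACM, 2016.
16. H. Gabow, S. Nie. Finding a long directed cycle. ACM Trans. Algorithms, 2008.
17. F. Sinden. Topology of thin film RC circuits. Bell Syst. Tech. J., 1966.
18. J. R. Lee. Separators in region intersection graphs. ITCS 2017.
19. J. Matoušek. Near-optimal separators in string graphs. Combin. Probab. Comput., 2014.
20. V. Bafna, P. Berman, T. Fujito. A 2-approximation algorithm for the undirected feedback vertex set problem. SIAM J. Discrete Math., 1999.
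21. T. Schaefer. The complexity of satisfiability problems. STOC 1978.
22. M. Garey, D. Johnson, R. Tarjan. The planar Hamiltonian circuit problem is NP-complete. SIAM J. Comput., 1976.
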